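\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\code}[1]{\texttt{#1}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\val}{val}

\title{Path Finding with Damped Leverage Scores:\\
A Short Proof of the Lee--Sidford Bounds for\\ Linear Programming and Minimum Cost Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of Lee and Sidford: a linear program with $n$
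equality constraints and $m$ variables, each confined to an interval, can be solved to accuracy
$\epsilon$ with $\Ot(\sqrt n\log(U/\epsilon))$ linear system solves. We also recover its consequence
that maximum flow and minimum cost flow can be solved in $\Ot(m\sqrt n\log^{O(1)}U)$ work and
$\Ot(\sqrt n\log^{O(1)}U)$ depth, together with the corresponding bounds for lossy generalized flow.

Earlier proofs weight the central path by Lewis weights, which are defined by an auxiliary convex
program. Our weights are explicit: they are the regularized leverage scores of the Newton system,
raised to a power slightly below $1$. Two short calculations show that this rule is a contraction.
The resulting algorithm applies Newton's method to an unconstrained smoothing of $\ell_1$ regression,
so the same analysis covers exact and approximate linear system solvers.
\end{abstract}

\section{Introduction}

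Linear programs with few equations and many bounded variables,
\begin{equation}\label{eq:lp}
\OPT=\min\{c^Tx \;:\; A^Tx=b,\ l\le x\le u\},\qquad A\in\R^{m\times n},
\end{equation}
include maximum flow, minimum cost flow and the dual of $\ell_1$ regression. Classical path following
\cite{Ren88} solves them in about $\sqrt m$ iterations, each of which solves a linear system in a
matrix $A^TDA$ with $D$ diagonal. In 2013 Lee and Sidford \cite{LS2} lowered the count to about
$\sqrt n$. On a graph with $n$ vertices and $m$ edges this gave an $\Ot(m\sqrt n\log^{O(1)}U)$ time
algorithm for minimum cost flow.%
\footnote{We write $\Ot(\cdot)$ to suppress factors polylogarithmic in $m$, and no others.}

In this paper we prove their linear programming theorem (Theorem~\ref{thm:main}) and their flow
theorem (Theorem~\ref{thm:flow}) by a simpler argument. The analysis of an iteration consists of three
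short lemmas and one potential calculation, all in Section~\ref{sec:progress}.

\subsection{Previous Work}

Lee and Sidford treated one-sided constraints in \cite{LS1} and the two-sided problem \eqref{eq:lp} in
\cite{LS2}. They later reorganized both papers around Lewis weights \cite{LS19}, and that is the
simplest complete proof of Theorem~\ref{thm:main} known to us. In these proofs the weights solve a
convex program. One differentiates its solution implicitly, computes it by a separate iterative
method, and tracks it through a two-player game. Approximate solvers require a further analysis, since
the iterates must stay close to satisfying $A^Tx=b$.

The work closest to ours is that of van den Brand, Lee, Sidford and Song \cite{BLSS20}. For one-sided
constraints they replaced Lewis weights by leverage scores of a modified primal-dual scaling of $A$,
and adjusted the Newton step to match. Van den Brand et al.\ \cite{BLL21} point out that this technique
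does not directly apply to two-sided constraints, and their method for \eqref{eq:lp} returns to Lewis
weights. The same framework is used in recent algorithms for parallel flow \cite{BGJV25} and
generalized flow \cite{JKLS25}.

Several later results improve running times in other directions. Minimum cost flow can be solved
sequentially in almost linear time \cite{CKL22}, and a recent preprint of Wice \cite{Wice26} obtains
nearly linear time. Those methods are specific to graphs and do not give the linear programming
theorem or the depth bound. Song and Zhang \cite{SZ26} extend the Lewis weight barrier to semidefinite
programs. Jiang, Kyng and Z\"ocklein \cite{JKZ26} give a simple long-step method that runs in matrix
multiplication time. It works with a dense $m\times m$ projection and so addresses a different regime.

\subsection{Our Approach}

We reduce \eqref{eq:lp} to the regression problem $\min_y\norm{c-Ay}_1$ and smooth the $i$th absolute
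value at a scale $v_i>0$. The minimizer of the smoothed problem, which we call the center, has duality
gap at most $\norm v_1$. Let $\tau(v)$ be the leverage scores of the Hessian at the center, plus $n/m$.
As in \cite{LS1,LS2}, if $v$ stays roughly proportional to $\tau(v)$ then we can shrink it at a rate of
about $1/\sqrt n$. The difficulty is that $\tau(v)$ moves whenever $v$ does.

We aim for
\[
v\approx\mu\,\tau(v)^{1-\alpha},\qquad \alpha=\Theta(1/\log^2m),
\]
where $\mu$ is the path parameter. In logarithmic coordinates this target moves more slowly than $v$,
for two reasons.
\begin{enumerate}
\item If the derivative of the smoothed absolute value is $\arctan(s/v_i)$, then the diagonal matrix
in the Hessian moves no faster than $v$ in the norm weighted by $v$ (Lemma~\ref{lem:center}).
\item Leverage scores move no faster than that diagonal matrix in the norm weighted by $\tau$. The
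weights $v/\mu$ and $\tau$ differ by a factor $1\pm O(\alpha\log m)$, but changing the norm costs only
the \emph{square} of this discrepancy (Lemma~\ref{lem:lev}). So the exponent gains $\alpha$ and loses
only $O(\alpha^2\log^2m)$.
\end{enumerate}
A pursuer that is faster than its target can stay close to it, even with noisy observations. The spare
speed pays for decreasing $\mu$.

\subsection{Our Contributions}

Our contribution is the proof, and in particular the two facts above, which we have not seen used for
\eqref{eq:lp}. They remove Lewis weights, their Jacobian, and their recomputation in each iteration.
We analyze the weights at the exact center and treat the Newton error as observation noise, so
centrality is a single Euclidean distance. The iterate is unconstrained, so there is no feasibility to
maintain. We follow one path rather than two. We do not improve any running time, and we give away
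logarithmic factors freely: our iteration count carries a factor $\log^{14}m$.

Many ingredients are borrowed. Weighted paths, the barrier $-\log\cos$ behind our smoothing, the
regularizer $n/m$, the calculus of leverage scores, steps bounded in two norms, and pursuit with a
hyperbolic cosine potential all appear in \cite{LS1,LS2}. The use of leverage scores in place of Lewis
weights is due to \cite{BLSS20}. For one-sided constraints, Lemma~\ref{lem:center} corresponds to the
classical orthogonality of primal and dual steps. We estimate leverage scores as in \cite{SS11}, find
initial weights by the contraction argument of Cohen and Peng \cite{CP15}, and adapt the flow
reductions of Daitch and Spielman \cite{DS08}. We prove what we need from all of these. The only
external result used for Theorem~\ref{thm:main} is the Johnson--Lindenstrauss lemma.

\subsection{Paper Organization}

Sections~\ref{sec:notation} and~\ref{sec:prelim} fix notation and the model.
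Section~\ref{sec:path} defines the path and Section~\ref{sec:progress} analyzes one step along it.
Section~\ref{sec:alg} proves the linear programming theorem and Section~\ref{sec:flow} applies it to
flows.

\section{Notation}\label{sec:notation}

\textbf{Vectors:} Scalar operations and inequalities act on vectors coordinatewise. For vectors such as
$d,w,z$ we write $D,W,Z$ for the corresponding diagonal matrices. The $i$th row of $A$ is $a_i^T$. A
dot denotes a derivative in a time parameter $t$.

\medskip\noindent
\textbf{Norms:} For $w>0$ let $\ip pq_w=\sum_iw_ip_iq_i$ and $\norm p_w^2=\ip pp_w$. For positive
definite $H$ let $\norm z_H^2=z^THz$.

\medskip\noindent
\textbf{Approximations:} We write $p\approx_\nu q$ if $e^{-\nu}q\le p\le e^\nu q$, and use the same
notation for matrices in the semidefinite order.

\medskip\noindent
\textbf{Computation:} As in \cite{LS2}, arithmetic and elementary functions have unit cost. We assume
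$m\ge2$. High probability means $1-m^{-C}$ for any desired constant $C$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Problem}

As in \cite{LS2}, $A$ has full column rank, so $\rank(A)=n\le m$. Variables with a zero row can be
optimized separately, so in running times we take $m\le\nnz(A)$. In Section~\ref{sec:alg} we reduce
\eqref{eq:lp} to the special case
\begin{equation}\label{eq:hom}
\max\{c^Tx \;:\; A^Tx=0,\ \norm x_\infty\le\pi/2\},
\end{equation}
and until then we study only this case. Every feasible $x$ and every $y\in\R^n$ satisfy
$c^Tx=(c-Ay)^Tx\le\frac\pi2\norm{c-Ay}_1$.

\subsection{Linear Systems and Leverage Scores}

Let $d\in\R^m_{>0}$ and $H=A^TDA$. A \emph{solve} is a call to a routine with the guarantee
\[
\norm{\code{Solve}(d,q)-H^{-1}q}_H\le\tfrac14\norm{H^{-1}q}_H .
\]
Applying it repeatedly to the residual gives relative error $4^{-j}$ after $j$ solves.

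The matrix $P=D^{1/2}AH^{-1}A^TD^{1/2}$ is an orthogonal projection of rank $n$. The \emph{leverage
scores} and their regularization are
\[
\sigma_i=P_{ii}=d_i\,a_i^TH^{-1}a_i,\qquad \tau(d)=\sigma+n/m .
\]
We have $\sum_jP_{ij}^2=\sigma_i$, $P_{ij}^2\le\sigma_i\sigma_j$, $n/m\le\tau_i\le2$ and
$\norm\tau_1=2n$. Multiplying $d$ by a scalar does not change $\tau(d)$, and $d\approx_\nu d'$ implies
$\tau(d)\approx_{2\nu}\tau(d')$.

\begin{lem}[Estimating Leverage Scores \cite{SS11}]\label{lem:jl}
For $\nu\in(0,1)$ we can compute $\tilde\tau\approx_\nu\tau(d)$ with high probability using
$O(\nu^{-2}\log m\log(m/\nu))$ solves, or with certainty using $O(m\log(m/\nu))$ solves.
\end{lem}
\begin{proof}
Let $\xi_1,\dots,\xi_k$ be independent and uniform in $\{\pm1\}^m$. The Johnson--Lindenstrauss lemma
\cite{Ach03} states that for fixed $p$ the average $\frac1k\sum_j(p^T\xi_j)^2$ lies in
$(1\pm\frac\nu4)\norm p_2^2$ except with probability $2e^{-\Omega(k\nu^2)}$. Row $i$ of $P$ has squared
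norm $\sigma_i$, so we take $k=O(\nu^{-2}\log m)$ and
$\tilde\tau_i=\frac nm+\frac1k\sum_j(P\xi_j)_i^2$. With $O(\log(m/\nu))$ solves we obtain each $P\xi_j$
to Euclidean error $\nu/(8\sqrt m)$. This changes $\sqrt{\tilde\tau_i}\ge1/\sqrt m$ by a factor of at
most $1\pm\frac\nu8$. For certainty, let the $\xi_j$ be the $m$ coordinate vectors times $\sqrt m$.
\end{proof}

\section{Weighted Path Finding}\label{sec:path}

Here we define the center, the weights we aim for, and the distance from an iterate to the center.

\subsection{The Weighted Center}

For $v\in\R^m_{>0}$ and $y\in\R^n$ define
\[
s=c-Ay,\qquad r=\sqrt{s^2+v^2},\qquad x=\arctan(s/v),\qquad d=v/r^2,\qquad H=A^TDA .
\]
The function
\[
F_v(y)=\sum_{i=1}^m\int_0^{s_i}\arctan(t/v_i)\,dt
\]
has gradient $-A^Tx$ and Hessian $H\succ0$, and it tends to infinity with $\norm y_2$. So it has a
unique minimizer $y^*$, the \emph{center}, which is smooth in $v$ by the implicit function theorem. A
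star marks quantities evaluated at the center.%
\footnote{The point $x^*$ maximizes $c^Tx+\sum_iv_i\log\cos x_i$ subject to $A^Tx=0$, so it lies on a
weighted central path of \cite{LS2}.}
Since $A^Tx^*=0$, the point $x^*$ is feasible for \eqref{eq:hom} and $c^Tx^*=\sum_is_i^*x_i^*$. Using
$\frac\pi2-\arctan t\le1/t$ for $t>0$, we bound the duality gap by
\begin{equation}\label{eq:gap}
\tfrac\pi2\norm{s^*}_1-c^Tx^*=\sum_i|s_i^*|\left(\tfrac\pi2-|x_i^*|\right)\le\norm v_1 .
\end{equation}

\subsection{The Weight Function}

Fix
\[
\alpha=(20\log 6m)^{-2}<10^{-3},\qquad \eta=\alpha^7/\sqrt n .
\]
Given a path parameter $\mu>0$, the \emph{weights} are $w=v/\mu$. We want them to be close to
$\tau(d^*)^{1-\alpha}$, and we measure the error by
\[
\psi=(1-\alpha)\log\tau(d^*)-\log w,\qquad \Phi=\Phi(\psi)=\sum_i\cosh(\psi_i/\alpha).
\]
Changing $\psi$ by at most $\nu$ in each coordinate changes $\Phi$ by a factor of at most
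$e^{\nu/\alpha}$.

Call $(v,\mu)$ \emph{balanced} if $\Phi\le9m$. In this case $\norm\psi_\infty\le\alpha\log18m$. Since
$\norm{\log\tau}_\infty\le\log2m$, we get
$\norm{\log(\tau/w)}_\infty\le2\alpha\log6m=\sqrt\alpha/10$ at the center. Hence
\begin{equation}\label{eq:bal}
\norm{\tau/w-1}_\infty\le\sqrt\alpha/5,\qquad \sigma\le2w,\qquad w\ge\frac n{2m},\qquad
\norm w_1\le4n .
\end{equation}

\subsection{Measuring Centrality}

The \emph{centrality} of $y$ is $\delta(y)=\norm{y-y^*}_{H^*}/\sqrt\mu$. This one Euclidean norm
controls every coordinate. Indeed, at any point where $\sigma\le2w$, Cauchy--Schwarz gives
\begin{equation}\label{eq:cs}
|a_i^Tz|/r_i\le\sqrt{\sigma_i/v_i}\;\norm z_H\le\sqrt{2/\mu}\;\norm z_H\qquad\text{for all }z\in\R^n .
\end{equation}
Suppose we move from such a point by $z$, where $\norm z_H\le\delta\sqrt\mu$ and $\delta\le\alpha$.
Since $r_i$ is $1$-Lipschitz in $s_i$, it changes by a factor within $1\pm\sqrt2\delta$. The new values
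$d'$ and $H'$ therefore satisfy
\begin{equation}\label{eq:stable}
d'\approx_{3\delta}d,\qquad H'\approx_{3\delta}H .
\end{equation}

\section{Progressing Along Weighted Paths}\label{sec:progress}

We first study changing $y$, then changing $v$, and then combine the two into one step.

\subsection{Changing \texorpdfstring{$y$}{y}}

A \emph{Newton step} replaces $y$ by $y'=y+\code{Solve}(d,A^Tx)$.

\begin{lem}\label{lem:newton}
If $(v,\mu)$ is balanced and $\delta=\delta(y)\le\alpha$, then $\delta(y')\le\delta/2$.
\end{lem}
\begin{proof}
Let $z=y^*-y$. Then $A^Tx=\nabla F_v(y^*)-\nabla F_v(y)=\bar Hz$, where $\bar H$ is the average Hessian
on the segment from $y$ to $y^*$. By \eqref{eq:stable}, both $H$ and $\bar H$ are
$\approx_{3\delta}H^*$. Hence $\norm{H^{-1}\bar Hz-z}_H\le(e^{6\delta}-1)\norm z_H$, and the solver
adds an error of at most $\frac14e^{6\delta}\norm z_H$. Thus $\norm{y'-y^*}_H\le\frac13\norm z_H$.
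Passing from $H$ to $H^*$ costs a factor $e^{3\delta}$.
\end{proof}

\subsection{Changing \texorpdfstring{$v$}{v}}

In this subsection $v$ varies smoothly with $t$. All quantities are evaluated at the center, so we omit
the stars. At a time when $(v,\mu)$ is balanced, we compare the three velocities
\[
h=\tfrac{d}{dt}\log v,\qquad k=\tfrac{d}{dt}\log d,\qquad z=\tfrac{d}{dt}\log\tau(d).
\]

\begin{lem}[Motion of the Center]\label{lem:center}
We have
\[
\norm k_w\le\norm h_w,\qquad \norm k_\infty\le\norm h_\infty+3\norm h_w,\qquad
\norm{\dot y}_H\le\sqrt\mu\,\norm h_w .
\]
\end{lem}
\begin{proof}
Let $\theta=s/r\in[-1,1]^m$, $p=\dot s/r$ and $q=\theta h-p$. Differentiating $x=\arctan(s/v)$ and
$d=v/(s^2+v^2)$ gives
\[
\dot x=-\frac vr\,q,\qquad k=(2\theta^2-1)h-2\theta p=2\theta q-h .
\]
Since $\dot s=-A\dot y$ and $A^T\dot x=0$, we have $\dot s^T\dot x=0$, that is, $\ip pq_w=0$. So
$\theta h=p+q$ is an orthogonal decomposition, and
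\[
\norm k_w^2=\norm h_w^2-4\ip{\theta h}q_w+4\norm{\theta q}_w^2
=\norm h_w^2-4\norm q_w^2+4\norm{\theta q}_w^2\le\norm h_w^2 .
\]
Also $\norm{\dot y}_H^2=\mu\norm p_w^2\le\mu\norm h_w^2$. By \eqref{eq:cs} this gives
$\norm p_\infty\le\sqrt2\norm h_w$. Finally $|k|\le|h|+2|p|$.
\end{proof}

\begin{lem}[Motion of the Leverage Scores]\label{lem:lev}
We have
\[
\norm z_w\le(1+\alpha/25)\norm k_w,\qquad \norm z_\infty\le\norm k_\infty+2\norm k_w .
\]
\end{lem}
\begin{proof}
Differentiating $\sigma_i=d_i\,a_i^TH^{-1}a_i$ gives
\begin{equation}\label{eq:dsigma}
\tau_iz_i=\sigma_ik_i-\sum_jP_{ij}^2k_j .
\end{equation}
By Cauchy--Schwarz, the sum has absolute value at most
$(\sum_jP_{ij}^2)^{1/2}(\sum_j\sigma_i\sigma_jk_j^2)^{1/2}\le2\sigma_i\norm k_w$. This proves the
second claim.

Write \eqref{eq:dsigma} as $Tz=\Lambda k$, where $T$ and $\Sigma$ are the diagonal matrices of $\tau$
and $\sigma$, and $\Lambda=\Sigma-(P_{ij}^2)_{ij}$. The matrix $\Lambda$ is a graph Laplacian, and
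$(P_{ij}^2)_{ij}\succeq0$ by the Schur product theorem. So $M=T^{-1/2}\Lambda T^{-1/2}$ satisfies
$0\preceq M\preceq I$ and hence $M^2\preceq M$. Evaluating this inequality at $T^{1/2}k$ gives
$\ip z{k-z}_\tau\ge0$.

Now change the weights from $\tau$ to $w$. With $\rho=\sqrt\alpha/5$, \eqref{eq:bal} gives
$\ip z{k-z}_w\ge-\rho\norm z_w\norm{k-z}_w$. Therefore
\[
\norm k_w^2\ge\norm z_w^2-2\rho\norm z_w\norm{k-z}_w+\norm{k-z}_w^2\ge(1-\rho^2)\norm z_w^2 ,
\]
and $(1-\rho^2)^{-1/2}\le1+\alpha/25$.
\end{proof}

\subsection{Taking a Step}

We move $\log v$ greedily toward its estimated target, decrease $\mu$, and recenter.

\begin{center}
\begin{tabular}{|l|}
\hline
$(y,v,\mu)=\code{step}(y,v,\mu)$\\
\hline\hline
1. Compute $\tilde\tau\approx_{\alpha^3/2}\tau(d)$ at the current $y$ and $v$ by Lemma~\ref{lem:jl}.\\
\hline
2. Let $\tilde\psi=(1-\alpha)\log\tilde\tau-\log w$ and $g=\sinh(\tilde\psi/\alpha)$.\\
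\hline
3. Let $h$ maximize $g^Th$ over $B=\{h:\norm h_\infty\le\alpha^3,\ \norm h_w\le\alpha^5\}$.\\
\hline
4. Set $v\leftarrow ve^h$ and $\mu\leftarrow\mu e^{-\eta}$, then take one Newton step on $y$.\\
\hline
\end{tabular}
\end{center}

Line 3 is explicit. If $\alpha^3\sign(g)\in B$, take this vector. Otherwise clip the entries of
$\lambda g/w$ to $[-\alpha^3,\alpha^3]$, choosing $\lambda>0$ so that the result has
$\norm h_w=\alpha^5$. This $h$ maximizes $g^Th-\norm h_w^2/(2\lambda)$ over the cube, so it maximizes
$g^Th$ over $B$. Since $\norm h_w^2$ is piecewise linear in $\lambda^2$, sorting and prefix sums find
$\lambda$ in $\Ot(m)$ work and $\Ot(1)$ depth.

\begin{thm}\label{thm:step}
Suppose that $\Phi\le8m$, that $\delta(y)\le\alpha^4$, and that line 1 succeeds. Then after
\code{step} the potential is at most $\max\{4m,\Phi-\eta m\}$ and the centrality is at most $\alpha^4$.
\end{thm}
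\begin{proof}
For $t\in[0,1]$ let $v_t=ve^{th}$ and $\mu_t=\mu e^{-t\eta}$, with weights $w_t\approx_{2\alpha^3}w$,
error $\psi_t$ and potential $\Phi_t$.

\emph{The target is slower than the step.} As long as $(v_t,\mu_t)$ is balanced,
Lemmas~\ref{lem:center} and~\ref{lem:lev} give
\[
\norm z_w\le e^{2\alpha^3}(1+\alpha/25)\alpha^5,\qquad \norm z_\infty\le\alpha^3+6\alpha^5,
\]
so $z\in(1+\frac\alpha4)B$. Also $\eta\one\in\frac\alpha4B$, because $\norm w_1\le4n$. Therefore
\begin{equation}\label{eq:contract}
\dot\psi+h=(1-\alpha)z-\eta\one\in(1-\tfrac\alpha2)B .
\end{equation}
In particular $\dot\psi\in2B$, so $\norm{\psi_t-\psi_0}_\infty\le2\alpha^3$ and
$\Phi_t\le8me^{2\alpha^2}<9m$. By continuity, the pair is balanced for all $t\in[0,1]$.

\emph{The potential decreases.} By \eqref{eq:stable},
$\norm{\tilde\psi-\psi_0}_\infty\le\alpha^3/2+6\alpha^4\le\alpha^3$. Thus
$\norm{\tilde\psi-\psi_t}_\infty\le3\alpha^3$. The mean value theorem and $\cosh\le|\sinh|+1$ give
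\begin{equation}\label{eq:noise}
|\sinh(\psi_t/\alpha)-g|\le4\alpha^2(|g|+1).
\end{equation}
Let $N=g^Th$, and consider a time at which $\Phi_t\ge4m$. Then $\norm g_1\ge\Phi(\tilde\psi)-m\ge2m$.
Since $\frac{\alpha^5}{2\sqrt n}\sign(g)\in B$, we have $N\ge m\alpha^5/\sqrt n$. The set $B$ is
invariant under sign changes and $\dot\psi\in2B$, so
\[
|g|^T|\dot\psi|\le2N,\qquad
\norm{\dot\psi}_1\le\norm{1/w}_1^{1/2}\,\norm{\dot\psi}_w\le\sqrt{2m^2/n}\cdot2\alpha^5\le3N .
\]
By \eqref{eq:contract} and the choice of $h$, we have $g^T\dot\psi\le-\frac\alpha2N$. With
\eqref{eq:noise} this yields
\[
\alpha\dot\Phi_t=\sinh(\psi_t/\alpha)^T\dot\psi\le-\tfrac\alpha2N+20\alpha^2N\le-\tfrac\alpha4N .
\]
So $\dot\Phi_t\le-\eta m$ whenever $\Phi_t\ge4m$, which proves the first claim.

\emph{The iterate stays central.} By Lemma~\ref{lem:center}, $\norm k_\infty\le2\alpha^3$ throughout,
so the norms $\norm\cdot_{H_t^*}/\sqrt{\mu_t}$ agree to within a factor $e^{2\alpha^3}$. By the same
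lemma the center moves at speed at most $2\alpha^5$ in these norms. The centrality of $y$ for
$(v_1,\mu_1)$ is therefore at most $e^{2\alpha^3}(\alpha^4+2\alpha^5)\le2\alpha^4$, and the Newton step
halves it by Lemma~\ref{lem:newton}.
\end{proof}

\section{The Algorithm}\label{sec:alg}

In this section we prove the main theorem. It contains the linear programming theorem of \cite{LS2}
along with its variants for approximate solvers and for dual solutions. Let $\mathcal T_w$ and
$\mathcal T_d$ be the work and depth of one solve, and let
\[
L(y)=b^Ty+\min_{l\le x\le u}(c-Ay)^Tx\le\OPT
\]
be the dual objective of \eqref{eq:lp}.

\begin{thm}\label{thm:main}
Let $\epsilon\in(0,1]$, let $x_0$ be given with $A^Tx_0=b$ and $l<x_0<u$, and let
\[
U=\max\left\{\Big\|\frac{u-l}{u-x_0}\Big\|_\infty,\ \Big\|\frac{u-l}{x_0-l}\Big\|_\infty,\
\norm{u-l}_\infty,\ \norm c_\infty\right\}.
\]
With high probability, in
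$\Ot(\sqrt{\rank(A)}\,(\mathcal T_w+\nnz(A))\log(U/\epsilon))$ work and
$\Ot(\sqrt{\rank(A)}\,\mathcal T_d\log(U/\epsilon))$ depth we can compute $x$ and $y$ such that
\[
l<x<u,\qquad c^Tx\le\OPT+\epsilon,\qquad L(y)\ge\OPT-\epsilon .
\]
If the solves are exact, then $A^Tx=b$. Otherwise $\norm{A^Tx-b}_{(A^T\Delta^2A)^{-1}}\le\epsilon$,
where $\Delta$ is the diagonal matrix of the slacks $\min\{x-l,u-x\}$.%
\footnote{The parameter $U$ is that of \cite{LS2}. It is finite only when all bounds are finite, so we
assume that they are. The statement for approximate solvers in \cite{LS2} prints the norm as
$A^T\Delta^{-2}A$, but the infeasibility controlled by its proof is the one used here, up to
$\poly(m)$ factors.}
\end{thm}

We first find a starting point (Lemma~\ref{lem:init}), then solve \eqref{eq:hom}
(Lemma~\ref{lem:hom}), and then reduce \eqref{eq:lp} to \eqref{eq:hom} (Lemma~\ref{lem:reduce}). For
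problem \eqref{eq:hom} let $K=2+\norm c_1$ and $\mu_0=Km^2\alpha^{-10}$.

\begin{lem}[Initial Weights]\label{lem:init}
With high probability, $\Ot(1)$ solves suffice to find $w$ such that $(v,\mu)=(\mu_0w,\mu_0)$ satisfies
$\Phi\le2m$ and $\delta(0)\le\alpha^4$.
\end{lem}
\begin{proof}
Let $G(w)=(w\,\tau(1/w)^{1-\alpha})^{1/2}$. The expression
\[
G(w)_i^2=w_i^\alpha\left(a_i^T(A^TW^{-1}A)^{-1}a_i+w_in/m\right)^{1-\alpha}
\]
is nondecreasing in $w$ and homogeneous of degree one. So $w\approx_\nu w'$ implies
$G(w)\approx_{\nu/2}G(w')$. Start from $w=\one$ and repeatedly replace $w$ by an estimate
$w'\approx_{\alpha^3}G(w)$ from Lemma~\ref{lem:jl}. If $w\approx_\nu G(w)$, then
$w'\approx_{\nu+\alpha^3}w$, and hence $w'\approx_{(\nu+3\alpha^3)/2}G(w')$. Initially $\nu\le\log2m$.
After $O(\log(1/\alpha))$ rounds $\nu\le4\alpha^3$, that is,
$w\approx_{8\alpha^3}\tau(1/w)^{1-\alpha}$. In particular $w\ge1/(2m)$ and $\norm w_1\le4n$.

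Now $v_i\ge Km\alpha^{-10}/2$. Let $\xi=|s^*|/v$. The terms of $\sum_is_i^*x_i^*=c^Tx^*\le2K$ are
nonnegative, so $\xi_i\arctan\xi_i\le4\alpha^{10}/m$, and hence $\xi_i\le3\alpha^5/\sqrt m$. Thus
$d^*=1/(v(1+\xi^2))\approx_{\alpha^3}1/v$, which gives $\norm\psi_\infty\le10\alpha^3$ and $\Phi\le2m$.
Finally, $Ay^*=c-s^*$, so
\[
\delta(0)^2\le\sum_iw_i\left(|c_i|/v_i+\xi_i\right)^2\le4n\cdot16\alpha^{10}/m\le\alpha^8 .\qedhere
\]
\end{proof}

\begin{center}
\begin{tabular}{|l|}
\hline
$(x,y)=\code{pathFinding}(A,c,\epsilon)$\\
\hline\hline
1. Set $y=0$ and obtain $(v,\mu)$ from Lemma~\ref{lem:init}.\\
\hline
2. While $\mu>\epsilon/(8n)$, set $(y,v,\mu)=\code{step}(y,v,\mu)$.\\
\hline
3. Take $\lceil\log_2(20mK/\epsilon)\rceil$ further Newton steps.\\
\hline
4. Output $x=\arctan((c-Ay)/v)$ and $y$.\\
\hline
\end{tabular}
\end{center}

\begin{lem}\label{lem:hom}
Let $\epsilon\in(0,1]$. With high probability there is a feasible point $x^*$ of \eqref{eq:hom} such
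that the output of \code{pathFinding} satisfies
\[
\norm x_\infty<\pi/2,\qquad\norm{x-x^*}_2\le\epsilon,\qquad
\tfrac\pi2\norm{c-Ay}_1\le c^Tx^*+\epsilon .
\]
The algorithm uses $\Ot(\sqrt n\log(K/\epsilon))$ solves, with $\Ot(m+\nnz(A))$ additional work and
$\Ot(1)$ additional depth per solve. In every solve the entries of $d$ and $1/d$ are at most
$\poly(mK/\epsilon)$.
\end{lem}
\begin{proof}
Line 2 makes $\lceil\eta^{-1}\log(8n\mu_0/\epsilon)\rceil$ calls to \code{step}, each using $\Ot(1)$
solves. If this number is polynomial in $m$, then all estimates succeed with high probability by a
union bound. For longer runs we add the checkpoints of Appendix~\ref{app:long}.%
\footnote{One can omit the checkpoints at the price of a factor $\log\log(K/\epsilon)$ in the number of
random vectors.}
By Lemma~\ref{lem:init} and Theorem~\ref{thm:step}, the invariants $\Phi\le8m$ and $\delta\le\alpha^4$
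hold after every step. By \eqref{eq:gap}, $\norm{r^*}_1\le K+2\norm v_1$. Together with $r^*\ge v$,
\eqref{eq:bal} and \eqref{eq:stable}, this gives the bounds on $d$. In line 1 they hold because there
$d=1/w$ and $w\approx_{O(\log m)}\one$.

At the end $\norm v_1\le\epsilon/2$ and $\norm{r^*}_1\le2K$, and $\delta\le\epsilon/(20mK)$ by
Lemma~\ref{lem:newton}. By \eqref{eq:cs}, $|s-s^*|\le\sqrt2\,\delta r^*$. Hence
$\frac\pi2\norm{s-s^*}_1\le\epsilon/2$, and \eqref{eq:gap} gives the last inequality of the lemma.
Since $\partial x_i/\partial s_i=d_i$ and $d^*r^*\le1$, \eqref{eq:stable} gives $|x-x^*|\le2\delta$.
\end{proof}

An affine change of each variable turns its interval into $[-1,1]$. This only rescales the rows of $A$,
so it preserves the form of the linear systems. Next we add penalized variables that make the midpoint
of the box feasible.

\begin{lem}\label{lem:reduce}
Suppose that in \eqref{eq:lp} we have $l=-\one$, $u=\one$ and $\norm c_1\le C$ with $C\ge1$. Let any
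feasible $x_0$ and $\epsilon\in(0,1]$ be given. One call to \code{pathFinding}, with $2m$ rows and
$K=O(mC/\epsilon)$, yields $p\in[-1,1]^m$ and $y$ such that $c^Tp\le L(y)+2C\epsilon$ and $p$ is within
Euclidean distance $2\epsilon$ of $\{x:A^Tx=b\}$. All its linear systems have the form $A^TDA$.
\end{lem}
\begin{proof}
Let $M=3C/\epsilon$ and consider
\[
\min\{c^Tp+M\one^Tq \;:\; A^T(p+X_0q)=b,\ p\in[-1,1]^m,\ q\in[0,2]^m\}.
\]
In the variables $\bar x=\frac\pi2(p,q-\one)$ this is \eqref{eq:hom} with
$\bar A=\binom A{X_0A}$ and $\bar c=-\frac2\pi(c,M\one)$. Each matrix $\bar A^T\bar D\bar A$ has the
required form. Let $(p,q)$ and $(p^*,q^*)$ correspond to the two points in Lemma~\ref{lem:hom}, and let
$y$ be $-\frac\pi2$ times its dual output. The lemma says that $\norm{p-p^*}_2\le\epsilon$ and
\[
\norm{c-Ay}_1+\norm{M\one-X_0Ay}_1\le Mm-c^Tp^*-M\norm{q^*}_1+\epsilon .
\]
The second term on the left is at least $Mm-b^Ty$. Hence $c^Tp^*+M\norm{q^*}_1\le L(y)+\epsilon$, which
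gives the bound on $c^Tp$. Since $L(y)\le C$ and $c^Tp^*\ge-C$, it also gives $\norm{q^*}_1\le\epsilon$.
So $p$ is within $2\epsilon$ of $p^*+X_0q^*$, which satisfies the equations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After rescaling the intervals to $[-1,1]$ we have $\norm c_1\le C:=mU^2$ and
$\norm{x_0}_\infty\le1-2/U$. Note that $U\ge2$. Let $\lambda=\epsilon/(4C)$, and apply
Lemma~\ref{lem:reduce} with accuracy $\epsilon'=\lambda\epsilon/(2U)$. The work and depth are given by
Lemma~\ref{lem:hom}. If the solves are exact, use one more to replace $p$ by its orthogonal projection
onto $\{x:A^Tx=b\}$. In either case $\norm p_\infty\le1+2\epsilon'$ and $c^Tp\le L(y)+4C\epsilon'$.

Output $x=(1-\lambda)p+\lambda x_0$. Its slacks are at least $2\lambda/U-2\epsilon'\ge\lambda/U$, and
\[
c^Tx\le L(y)+4C\epsilon'+2C\lambda\le L(y)+\epsilon\le\OPT+\epsilon .
\]
With the projection, $x$ is feasible. This also shows $L(y)\ge\OPT-\epsilon$, whether or not we compute
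the projection. Without it, $A^Tx-b=A^T\xi$ for some $\xi$ with $\norm\xi_2\le2\epsilon'$, and so
$\norm{A^Tx-b}_{(A^T\Delta^2A)^{-1}}\le\norm{\Delta^{-1}\xi}_2\le\epsilon$. This last quantity is not
affected by the rescaling.
\end{proof}

\section{Generalized Minimum Cost Flow}\label{sec:flow}

Consider a connected directed graph with $n$ vertices, $m$ edges, a source $s$ and a sink $t$. Edge $e$
has an integer capacity $u_e\in[1,U]$, an integer cost $q_e$, and a multiplier $\gamma_e\in(0,1]$ that
is a ratio of integers in $[1,U]$. If $x_e\in[0,u_e]$ units enter $e$, then $\gamma_ex_e$ units leave
it. A \emph{flow} is conserved at every vertex other than $s$ and $t$, and its value $\val(x)$ is the
net amount reaching $t$. In the \emph{standard} problem $\gamma=\one$ and $|q_e|\le U$. In the
\emph{lossy} problem \cite{DS08}, $0\le q_e\le U$. Let $F^*$ and $Q^*$ be the value and cost of a
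minimum cost maximum flow.

\begin{thm}\label{thm:flow}
With high probability we can solve the standard problem exactly in $\Ot(m\sqrt n\log^{O(1)}U)$ work and
$\Ot(\sqrt n\log^{O(1)}U)$ depth. For the lossy problem we can find a flow of value at least
$F^*-\epsilon$ and cost at most $Q^*$ within the same bounds, with $U/\epsilon$ in place of $U$.
\end{thm}

The reductions in this section are known in substance, and we include them for completeness. We use the
solver of Peng and Spielman \cite{PS14}. It solves a positive definite, diagonally dominant system with
$O(m)$ nonzeros and condition number $\kappa$ to constant accuracy in the matrix norm, in
$m\log^{O(1)}(m\kappa)$ work and $\log^{O(1)}(m\kappa)$ depth. We can make its failure probability
negligible by checking the residual and repeating. The following extension uses the scaling method of
\cite{AJSS19}.

\begin{lem}\label{lem:mmatrix}
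The same bounds hold for every symmetric $H$ with $O(m)$ nonzeros, nonpositive off-diagonal entries,
and eigenvalues in $[1/\kappa,\kappa]$.
\end{lem}
\begin{proof}
Let $H_j=H+2^{1-j}n\kappa I$. Suppose we know $z>0$ such that $H_jz>0$ and the entries of $z$ and $1/z$
are at most $\poly(n\kappa)$. For $j=0$ we take $z=\one$. Then $ZH_jZ$ is diagonally dominant, so we can
solve systems in $H_j$. Since $\frac12H_j\preceq H_{j+1}\preceq H_j$, iterating on the residual solves
systems in $H_{j+1}$ as well. Find $z'$ with $\norm{H_{j+1}z'-\one}_\infty\le\frac12$. A positive
definite matrix with nonpositive off-diagonal entries has an entrywise nonnegative inverse, so
$z'\ge0$. It follows that $(H_{j+1})_{ii}z_i'\ge\frac12$, and also $\norm{z'}_2\le2\sqrt n\kappa$. So
we can continue with $z'$. After $O(\log n\kappa)$ rounds $\frac12H_j\preceq H\preceq H_j$, and we can
solve systems in $H$.
\end{proof}

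\begin{lem}\label{lem:near}
Consider minimizing $f^Tx$ over $0\le x\le u$, subject to conservation at a given set of vertices,
where $\norm f_\infty,\norm u_\infty\le W$. In $\Ot(m\sqrt n\log^{O(1)}(W/\epsilon))$ work and
$\Ot(\sqrt n\log^{O(1)}(W/\epsilon))$ depth we can find $0\le x\le u$ whose cost is at most
$\OPT+\epsilon$ and whose total absolute imbalance at those vertices is at most $\epsilon$.
\end{lem}
\begin{proof}
The matrix $A$ has a column for each given vertex. The row of edge $e$ has $-1$ at its tail and
$\gamma_e$ at its head. Append an identity block, whose variables have cost $0$ and lie in
$[-\frac\epsilon{2n},\frac\epsilon{2n}]$. Rescale the intervals and apply Lemma~\ref{lem:reduce},
starting from the zero flow, with accuracy $\epsilon/\poly(mW)$. Every matrix $A^TDA$ has nonpositive
off-diagonal entries. The identity block and the bounds on $d$ in Lemma~\ref{lem:hom} show that
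Lemma~\ref{lem:mmatrix} applies with $\kappa=\poly(mW/\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
\emph{The standard problem.} Add an edge from $t$ to $s$ with capacity $mU$ and cost $-nU$. We now seek
a minimum cost circulation with data bounded by some $W=O(mU)$. The isolation lemma
\cite[Lemma 4]{KS01} states that if $\xi$ is uniform in $\{0,\dots,R\}^m$, then $\xi^Tx$ has a unique
minimizer over any fixed nonempty subset of $\{0,\dots,W\}^m$ with probability at least $1-mW/R$. Apply
it to the optimal integral circulations with $R=\poly(m)W$, and let $f=(mWR+1)q+\xi$. The circulation
polytope is integral. So with high probability $f$ has a unique optimum $x^*$, which is integral and
optimal for $q$. Every residual cycle of $x^*$ then has $f$-cost at least $1$.

Let $x$ be given by Lemma~\ref{lem:near}, and decompose $x-x^*$ into simple residual paths and cycles.
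The paths carry at most $\epsilon$ units in total, and each costs at least $-\norm f_1$ per unit. So
the cycles carry at most $\epsilon(1+\norm f_1)$ units, and
$\norm{x-x^*}_\infty\le\epsilon(2+\norm f_1)$. For $\epsilon=1/\poly(mU)$, rounding $x$ gives $x^*$.

This also computes shortest path trees for positive integer lengths. Give each edge capacity $n$, route
one unit from the root to every reachable vertex at minimum cost, and keep one used edge into each
vertex.

\emph{The lossy problem.} Since no cycle generates flow, every flow contains a sum of $s$-$t$ path
flows of at least the same value \cite{GPT91}. In particular we may delete the edges entering $s$ or
leaving $t$. Let $M=6mU^2/\epsilon$ and $\nu=\epsilon^2/(9mU)$. We first find a flow with
\begin{equation}\label{eq:lossy}
f^Tx:=q^Tx-M\val(x)\le Q^*-MF^*+\nu .
\end{equation}
The \emph{gain} of a path is the product of its multipliers. Compute a shortest path tree from $s$ for
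the lengths $\lfloor n\log(1/\gamma_e)\rfloor+1$. Its path to each vertex has gain within a factor $3$
of the best possible. For a small $\beta>0$, delete the vertices not reached with tree gain at least
$\beta$, and then those that can no longer reach $t$. The paths of an optimal flow that are destroyed
delivered at most $3\beta mU$ units. If $t$ was deleted, take $x=0$. Otherwise each remaining vertex
keeps its tree path from $s$, and we also compute a tree directed into $t$.

Apply Lemma~\ref{lem:near} to the remaining graph with accuracy $\beta^2$. Supply all deficits from $s$
along the first tree and send all excesses to $t$ along the second. This uses only path products and
subtree sums, which take $\Ot(m)$ work and $\Ot(1)$ depth. It adds at most $2\beta$ to any edge, so
dividing by $1+2\beta$ gives a flow. The total loss in the objective is $\beta\poly(mU/\epsilon)$, so
\eqref{eq:lossy} holds for some $\beta=1/\poly(mU/\epsilon)$.

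Since $\val(x)\le F^*$ and $Q^*\le mU^2$, \eqref{eq:lossy} gives $q^Tx\le Q^*+\nu$ and
$\val(x)\ge F^*-\epsilon/3$. If $q^Tx\ge\epsilon/3$, multiply $x$ by $1-\epsilon/(3mU)$. This saves at
least $\nu$ in cost and loses at most $\epsilon/3$ in value. Otherwise the edges of positive cost carry
less than $\epsilon/3$ in total, so the graph without them has a flow of value at least
$F^*-2\epsilon/3$. A second run on that graph returns a flow of cost $0$ and value at least
$F^*-\epsilon$.
\end{proof}

\appendix
\section{Very Long Runs}\label{app:long}

Here we handle the case in which \code{pathFinding} needs more than $T_0=m\lceil4/\eta\rceil=\poly(m)$
steps. Round the number of steps up to a multiple of $T_0$ and split them into blocks of that length.
After each block, take ten more Newton steps and compute $\tilde\psi$ as in \code{step}, using the
deterministic estimate of Lemma~\ref{lem:jl}. Accept the block if
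\[
\Phi(\tilde\psi)\le6m\qquad\text{and}\qquad\norm{\code{Solve}(d,A^Tx)}_H\le\alpha^4\sqrt\mu/10 .
\]
Otherwise repeat it from the last accepted state. The test uses $\Ot(m)$ solves, which is within the
budget of a block.

An accepted state satisfies the invariants. As in \eqref{eq:bal}, the first test gives $\sigma\le2w$ at
$y$. By \eqref{eq:stable}, the Hessian is therefore at least $H/2$ on the ball
$\{y+z:\norm z_H\le\alpha^4\sqrt\mu/2\}$. The second test gives
$\norm{\nabla F_v(y)}_{H^{-1}}<\alpha^4\sqrt\mu/4$. So $F_v$ increases radially on the boundary of the
ball, and $y^*$ lies inside it. By \eqref{eq:stable} again, $\delta(y)\le\alpha^4$ and
$\norm{\psi-\tilde\psi}_\infty\le\alpha^3$, so $\Phi\le8m$.

Conversely, suppose all estimates in a block succeed. Then Theorem~\ref{thm:step} and
Lemma~\ref{lem:newton} give $\Phi\le4m$ and $\delta\le\alpha^4/1000$ at its end. The next Newton step
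has $H$-norm at most $2\delta\sqrt\mu$, so both tests pass. Each attempt is thus accepted with high
probability. By Markov's inequality, with high probability the repetitions at most double the running
time.

\end{document}
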